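# Geometric laws for the shape and motion of spin correlations in interacting chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlations of two spins can be drawn as a three-dimensional shape, and in solvable examples these shapes have been seen to move simply. We prove a general law for their form and motion in nearest-neighbor spin-1/2 chains, with arbitrary uniform fields and single-spin decoherence, started from a uniform product state. Under one nondegeneracy condition, the shape at any distance $d$ is predicted by an explicit $3\times3$ matrix, with an error that is linear in time and uniform in $d$. At large distance the motion is a growth proportional to $\tau(t)^d/d!$, up to a known factor exponential in $d$, together with one linear deformation of space common to all distances. The law holds on a time interval independent of $d$ and does not require integrability. For the interacting XYZ chain it holds at all times, with $\tau(t)=t$.

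## I. Introduction

Correlations are among the main observables of quantum simulators. Ultracold atoms realize Ising and anisotropic Heisenberg magnets, and experiments can follow correlations as they spread from a product state [1–3]. Each pair of spins has nine correlation components, whose joint behavior is hard to grasp.

Mukherjee, Mirasola, Hollingsworth, White, and Hazzard [4] collected these components into one shape, the correlation matrix visualization (CMV). In several exactly solvable chains they found clovers, disks, and dumbbells that do little more than grow, shrink, and turn. They left two questions open. Can the shapes be predicted when the model is not solvable? Is there a general rule behind their motion?

Here we answer both questions for generic nearest-neighbor chains, in two regimes: at early times for all distances simultaneously, and at finite times far outside the light cone. The shapes alternate between two forms as the distance increases, and the sign of one determinant selects the pair. Distant shapes are all carried by the same linear map. We also obtain the exact rate at which the correlations decay with distance.

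Several lines of work come close to these questions. Other visualizations cover more general operators [5,6], but do not predict many-body dynamics. Sundar, Wang, and Hazzard [7] used CMVs, with a short-time argument, to identify the errors of Wigner approximations. Short-time expansions give leading Taylor coefficients of correlations and commutators, including sums over shortest paths [1,8,9]. Such coefficients do not control large distances at a fixed time. Lieb–Robinson estimates [10–14] do apply there, and factorial bounds now cover arbitrary on-site dissipation [15]. They are upper bounds, however, and determine neither signs nor shapes. Direction-resolved commutators were recently computed for the free-fermion XY chain [16]. To our knowledge, the distance-uniform estimate and the finite-time asymptotics below are new for interacting chains.

Our proof combines known tools: a Duhamel expansion along a path [13,15], a transfer operator acting in space [17,18], and adiabatic perturbation theory [19,20]. The additional ingredient is that the relevant transfer operator has a spectrum symmetric about zero, and that this spectrum is constant in time for the XYZ chain.

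Section II states the law, and Sec. III translates it into shapes. Section IV applies it to specific models and treats Ising couplings, which are degenerate and obey a different law. The proofs are completed in Appendices A–D.

## II. Recipe for predicting a CMV

Consider an infinite chain with

$$
H=\frac12\sum_j\boldsymbol\sigma_j^TJ\boldsymbol\sigma_{j+1},\qquad \dot\rho=-i[H,\rho]+\sum_j\mathcal L_j\rho . \tag{1}
$$

Here $J$ is a real symmetric matrix, and $\mathcal L$ is any single-spin Lindblad generator, including any magnetic field. Every spin starts in $\rho_0=(1+\mathbf b\cdot\boldsymbol\sigma)/2$, with $|\mathbf b|\le1$. The connected correlations are

$$
C_d^{\alpha\beta}=\langle\sigma_0^\alpha\sigma_d^\beta\rangle-\langle\sigma_0^\alpha\rangle\langle\sigma_d^\beta\rangle .
$$

The CMV [4] consists of a positive (red) and a negative (blue) level set of $\mathbf r^TC_d\mathbf r/(1+r^2)^{3/2}$. Reflection symmetry makes $C_d$ symmetric, so no component is lost. When discussing shape, we rescale $C_d$ to a size of order one.

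The prediction has two ingredients. The first is algebraic. Define $3\times3$ matrices by

$$
M(\mathbf m)\mathbf v=(J\mathbf v)\times\mathbf m,\qquad M=M(\mathbf b),\qquad G=1-\mathbf b\mathbf b^T . \tag{2}
$$

Thus $M$ gives the torque that a fluctuation of one spin exerts on its neighbor, and $G$ is the initial covariance of one spin. The characteristic polynomial of $M$ is $\lambda^3+\kappa\lambda$, where, in the principal axes of $J$,

$$
\kappa=J_yJ_zb_x^2+J_zJ_xb_y^2+J_xJ_yb_z^2 . \tag{3}
$$

We assume $\kappa\neq0$ unless stated otherwise. The nonzero eigenvalues of $M$ are then $\pm\mu$, where $\mu=\sqrt{-\kappa}$ is real or imaginary. The predicted shape is that of

$$
K_d=2^{-d}\sum_{p=0}^d\binom dp M^pG\,(M^T)^{d-p}. \tag{4}
$$

The second ingredient is a rescaled time. Evolve the same model on a ring of $n\ge3$ spins, and let

$$
Z_n(u)=\big\langle\operatorname{tr}[M(\boldsymbol\sigma_1)\cdots M(\boldsymbol\sigma_n)]\big\rangle_u , \tag{5}
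$$

where the trace is over the $3\times3$ indices. Appendix B shows that $Z_n(u)=\sum_j\lambda_j(u)^n$ for a unique collection of nonzero numbers $\lambda_j(u)$ independent of $n$.

Let $t_*$ be the supremum of the times up to which exactly two of the $\lambda_j$, counted with multiplicity, have the largest modulus. We prove that $t_*>0$ for every model. For $u<t_*$ the leading pair is $\pm\mu\,\eta(u)$, with $\eta$ positive and analytic and $\eta(0)=1$. Set

$$
\tau(t)=\int_0^t\eta(u)\,du=t+O(t^2). \tag{6}
$$

Our main result has two parts.

**Shape at all distances.** For every $t_1<t_*$ there is a constant $c$ such that, for all $d\ge1$ and $0<t\le t_1$,

$$
\left\|\frac{d!}{[2\tau(t)]^d}\,C_d(t)-K_d\right\|\le c\,t\,|\mu|^d . \tag{7}
$$

**Motion at large distances.** There is a real matrix $\Phi(t)$, continuous in $t$ and independent of $d$, such that for each fixed $0<t<t_*$,

$$
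C_d(t)=\frac{[2\tau(t)]^d}{d!}\Big[\Phi(t)K_d\Phi(t)^T+o(|\mu|^d)\Big],\qquad d\to\infty . \tag{8}
$$

On the plane perpendicular to $\mathbf b$, the map $\Phi(0)$ is the identity, and $\Phi(t)$ is one-to-one except possibly at isolated times.

The rescaled time matters. Replacing $\tau$ by $t$, as the leading Taylor term does, changes the prediction by the factor $(\tau/t)^d$, which is exponential in the distance.

## III. How to read the shape and its motion

For a pure initial state, Eq. (4) can be summed. Choose axes $\mathbf e_1,\mathbf e_2$, with $\mathbf e_1\times\mathbf e_2=\mathbf b$, that diagonalize $J$ projected onto the plane perpendicular to $\mathbf b$. Call the two eigenvalues $J_1$ and $J_2$, so that $\kappa=J_1J_2$.

The matrix $G$ projects onto this plane, and on it $M=\begin{pmatrix}0&J_2\\-J_1&0\end{pmatrix}$. The recursion $K_{d+1}=(MK_d+K_dM^T)/2$, with $K_0=G$, then gives

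$$
\begin{aligned}
K_{2n+1}&=\frac{J_2-J_1}{2}(-\kappa)^n\begin{pmatrix}0&1\\1&0\end{pmatrix},\\
K_{2n+2}&=\frac{J_2-J_1}{2}(-\kappa)^n\begin{pmatrix}J_2&0\\0&-J_1\end{pmatrix}.
\end{aligned} \tag{9}
$$

All components along $\mathbf b$ vanish. In the terminology of Ref. [4], two nonzero eigenvalues give a clover if their signs differ and a disk if they agree. For $J_1\ne J_2$ the shapes are therefore as follows.

| | Odd $d$ | Even $d$ | Effect of $d\to d+2$ |
|---|---|---|---|
| $\kappa>0$ | clover along $\mathbf e_1\pm\mathbf e_2$ | clover along $\mathbf e_1,\mathbf e_2$ | colors exchanged |
| $\kappa<0$ | clover along $\mathbf e_1\pm\mathbf e_2$ | red disk | colors unchanged |

Both nonzero eigenvalues of $K_d$ are of order $|\mu|^d$. Hence Eq. (7) bounds the *relative* error of this table by a constant times $t$, at every distance.

Equation (8) describes the later fate of the distant shapes. The map $\Phi(t)$ can tilt their plane and rotate, stretch, or shear them within it. By Sylvester's law of inertia, it cannot turn a clover into a disk. Away from the isolated exceptional times, the types and colors in the table therefore persist up to $t_*$. The shapes also become exactly flat: the third eigenvalue of $C_d$, relative to the other two, tends to zero as $d\to\infty$.

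At the same times, for all large $d$, the norm $\|C_d(t)\|$ lies between two positive multiples of $(2|\mu|\tau)^d/d!$. In particular,

$$
\lim_{d\to\infty}\big(d!\,\|C_d(t)\|\big)^{1/d}=2\sqrt{|\kappa|}\,\tau(t). \tag{10}
$$

The factorial decay familiar from Lieb–Robinson bounds is thus attained by ordinary equal-time correlations, and Eq. (10) gives its exact constant.

The same shapes appear at leading order on other lattices. On any finite graph with couplings $w_{ij}J$, and for any $\kappa$, two sites at graph distance $d$ satisfy

$$
C_{ij}(t)=W_{ij}\frac{(2t)^d}{d!}K_d+O(t^{d+1}). \tag{11}
$$

Here $W_{ij}$ sums the products of the weights $w$ over shortest paths (Appendix A). We do not claim that this remainder is uniform in $d$.

## IV. Applications to spin chains

### A. Coherent XYZ chain

For $\mathcal L=0$ the law holds at all times. Take $J$ diagonal, let $H_{12}$ be one bond of $H$, and put $D=\operatorname{diag}(J_yJ_z,J_zJ_x,J_xJ_y)$. Then

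$$
i[H_{12},M(\boldsymbol\sigma_1)M(\boldsymbol\sigma_2)]=DM(\boldsymbol\sigma_2)-M(\boldsymbol\sigma_1)D. \tag{12}
$$

To check this, let $a,a',a''$ be distinct axes, so that $M_{aa'}(\boldsymbol\sigma)=\epsilon_{aa'a''}J_{a'}\sigma^{a''}$. The diagonal entries of the product commute with $H_{12}$, and those of the right side vanish. The $aa'$ entry of the product is $J_{a'}J_{a''}\sigma_1^{a'}\sigma_2^a$, and

$$
i[H_{12},\sigma_1^{a'}\sigma_2^a]=\epsilon_{aa'a''}\big(J_{a'}\sigma_2^{a''}-J_a\sigma_1^{a''}\big),
$$

which gives Eq. (12).

On a ring the right side of Eq. (12) telescopes, so the operator in Eq. (5) is conserved. This mechanism goes back to Sutherland [21], and Refs. [22,23] construct families of conserved operators of this kind. Its consequence here is that $Z_n(u)=\mu^n+(-\mu)^n$ for every $u$. Therefore

$$
t_*=\infty,\qquad \tau(t)=t. \tag{13}
$$

As an example, take the XXZ chain $J=J_0\operatorname{diag}(1,1,\Delta)$, with $\Delta\neq1$ and all spins tilted by $0<\theta<\pi$ from the $z$ axis. Then

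$$
\kappa=J_0^2(\cos^2\theta+\Delta\sin^2\theta). \tag{14}
$$

For $\Delta>0$ all distant CMVs are clovers. For $\Delta<0$ those at even distance change from clovers to disks as $\tan^2\theta$ increases through $-1/\Delta$. The angle of the preparation pulse thus controls both the shape and the decay constant (10), at arbitrarily late times.

### B. XYZ chain with fields and decoherence

Two kinds of on-site terms preserve $t_*=\infty$. If $J_x=J_y$, the operator in Eq. (5) is invariant under rotations about $z$, so a field along $z$ leaves $Z_n$ unchanged. Depolarization at rate $\Gamma$, meaning $\mathcal L^\dagger\sigma^a=-\Gamma\sigma^a$, multiplies $Z_n$ by $e^{-n\Gamma u}$. In that case

$$
\tau(t)=(1-e^{-\Gamma t})/\Gamma . \tag{15}
$$

A general field destroys integrability [24], and other noise, such as spontaneous emission, can change the $\lambda_j$ nontrivially. Equations (7) and (8) still hold for $t<t_*$. Because $K_d$ does not contain $\mathcal L$, fields and decoherence enter Eq. (8) only through $\tau$ and $\Phi$. They resize and deform the distant shapes, but do not affect which row of the table applies.

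### C. Ising model

For $J=J_0\hat{\mathbf z}\hat{\mathbf z}^T$ we have $\kappa=0$. Equations (9) and (11) still give a clover perpendicular to $\mathbf b$ at $d=1$ and a dumbbell at $d=2$, as found in the zero-field solution of Ref. [4]. For $d\ge3$, $K_d$ vanishes for a pure state, and correlations need the on-site terms in order to travel.

Write the Bloch equation of an isolated spin as $\dot{\mathbf b}=A\mathbf b+\text{const}$, and define

$$
\mathbf w=\hat{\mathbf z}\times\mathbf b,\qquad \nu=J_0\,\hat{\mathbf z}\cdot A\mathbf w .
$$

For a field term $\mathbf h\cdot\boldsymbol\sigma/2$, with or without decay and dephasing along $z$, this gives $\nu=J_0(h_xb_x+h_yb_y)$.

If $\nu\ne0$, there are $t_0,c>0$ such that, for all $d\ge2$ and $0<t\le t_0$,

$$
C_d(t)=\zeta_d(t)\,\frac{J_0^2(1-b_z^2)\,\nu^{d-2}(2t)^{2d-2}}{2\,(2d-2)!}\big[\mathbf w\mathbf w^T+O(t)\big]. \tag{16}
$$

Here $e^{-cdt}\le\zeta_d\le e^{cdt}$, and the remainder is uniform in $d$ (Appendix D). Up to a relative error $O(t)$, every CMV beyond nearest neighbors is a dumbbell along $\hat{\mathbf z}\times\mathbf b$. The dumbbells are all red for $\nu>0$ and alternate in color for $\nu<0$. This includes the Ising chain with both transverse and longitudinal fields.

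## V. Conclusion

The simple shapes and motions reported in Ref. [4] are not special to solvable models. In a generic nearest-neighbor chain started from a pure uniform product state, two $2\times2$ matrices give the early CMVs at every distance. One function and one linear map then give the motion of all distant CMVs up to $t_*$, which is infinite for the XYZ chain.

The results have limits. Equation (8) concerns the region outside the light cone, where correlations are small, and says nothing about nearby spins at late times. We construct $\Phi$ but have no closed form for it. For a general model we do not know whether $t_*$ is finite. The cases with $\kappa=0$ not covered by Eq. (16) remain open, as do distance-uniform estimates in higher dimensions. It would be interesting to learn whether a degeneracy at $t_*$ produces a sharp change of shape.

## Appendix A: Exact representation of the correlations

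In the appendices we choose units with $\|J\|\le1$ and restrict times to a fixed bounded interval. Constants $c$ and bounds $O(\cdot)$ may depend on this interval and on $J$, $\mathcal L$, and $\mathbf b$. They never depend on distances or integration variables.

### 1. Expansion from both ends

Define the single-spin maps

$$
\mathcal S^a\rho=\tfrac12\{\sigma^a,\rho\},\qquad \mathcal K^a\rho=-\tfrac i2[(J\boldsymbol\sigma)^a,\rho].
$$

They preserve Hermiticity and are contractions in trace norm, as is every Lindblad evolution. They satisfy

$$
\operatorname{tr}\mathcal K^a\rho=0,\qquad \operatorname{tr}[\sigma^a\mathcal K^{a'}\rho]=\operatorname{tr}[M_{aa'}(\boldsymbol\sigma)\rho]. \tag{A1}
$$

Bond $k$, which joins sites $k-1$ and $k$, contributes to the generator the six terms

$$
\mathcal V_k=\sum_a\big(\mathcal K^a_{k-1}\mathcal S^a_k+\mathcal S^a_{k-1}\mathcal K^a_k\big).
$$

Let $\operatorname{Cov}_u(A,B)=\frac12\langle\{A,B\}\rangle_u-\langle A\rangle_u\langle B\rangle_u$. Suppose the observable $A$ is supported on sites $\le p$ and $B$ on sites $\ge p'$, with $p<p'$. Let $A_u,B_u$ be their Heisenberg evolutions for a duration $s-u$ within these two half chains. Then

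$$
\operatorname{Cov}_s(A,B)=\int_0^s\!du\,\big[\operatorname{Cov}_u(\mathcal V_{p+1}^\dagger A_u,B_u)+\operatorname{Cov}_u(A_u,\mathcal V_{p'}^\dagger B_u)\big]. \tag{A2}
$$

To see this, differentiate $\operatorname{Cov}_u(A_u,B_u)$. Each on-site term acts on at most one factor, and bonds obey the Leibniz rule, so only the two boundary bonds survive. The value at $u=0$ vanishes because the initial state is a product.

Start from $A=\sigma_0^\alpha$ and $B=\sigma_d^\beta$, and apply Eq. (A2) $d$ times, until the supports meet. Collect the terms with $p$ steps from the left and $q=d-p$ from the right. Summing over the order of these steps gives independent integrals over

$$
t>u_1>\dots>u_p>0,\qquad t>v_1>\dots>v_q>0 .
$$

Since $\mathcal V_{p+1}^\dagger A=\sum_a(\mathcal K_p^{a\dagger}A)\sigma^a_{p+1}$, each term has a simple reading forward in time. Bond $k$, for $1\le k\le p$, is active until $u_k$. At that time $\sum_a\mathcal K_{k-1}^a\mathcal S_k^a$ acts once, and the bond is removed. The mirror image occurs on the right.

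In the joint average both sets of insertions are present and meet at site $p$, where the anticommutator supplies the earlier $\mathcal S$. In each separate average only one set is present, and the rest of the chain is detached from site $p$ at time $\min(u_p,v_q)$.

### 2. The transfer operator

Expand the bonds carrying insertions in Dyson series. Each term factorizes over sites. A *history* $\gamma$ of a bond is a list of $|\gamma|$ events at rescaled times $0<\xi_1<\dots<\xi_{|\gamma|}<1$, each event being one of the six terms of $\mathcal V$.

Let $\int dm_u$ denote the sum and integral over histories, with weight $u^{|\gamma|}d\xi$, together with the sum over the index $a$ of the bond's final insertion. We use the Banach space $\mathcal B$ of measurable functions with norm

$$
\|f\|=\sup_{\gamma,a}2^{-|\gamma|}|f(\gamma,a)| .
$$

Note that $\int2^{|\gamma|}dm_u=3e^{12u}$, to which nonempty histories contribute $O(u)$. For $u'\le u$ define

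$$
[T(u,u')f](\gamma',a')=\int dm_u(\gamma,a)\,f(\gamma,a)\operatorname{tr}[\sigma^a\,\mathcal U\rho_0]. \tag{A3}
$$

Here $\mathcal U$ evolves one spin with $\mathcal L$ during $[0,u]$, with three kinds of time-ordered insertions:

- the right factors of $\gamma$, at times $u\xi_i$;
- the left factors of $\gamma'$, at times $u'\xi'_j$;
- the map $\mathcal K^{a'}$, at time $u'$.

The trace is real and has modulus at most 1.

Let $f_1^\alpha(\gamma,a)$ be the analogous trace against $\sigma_0^\alpha$ for the half chain of sites $\le0$. This half chain evolves during $[0,t]$, with the left factors of $\gamma$ at times $u_1\xi_i$ and $\mathcal K^a$ at time $u_1$. Put

$$
f_{k+1}^\alpha=T(u_k,u_{k+1})f_k^\alpha .
$$

For $p=0$, let $u_0=t$ and let $f_0^\alpha$ be the indicator of $(\varnothing,\alpha)$. By reflection, the right side gives the same functions of the $v_k$. We obtain

$$
C_d^{\alpha\beta}(t)=\sum_{p+q=d}\int d^pu\,d^qv\iint dm_{u_p}dm_{v_q}\,f_p^\alpha\,g\,f_q^\beta . \tag{A4}
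$$

The kernel $g$ is the remaining factor of the joint average, minus the product of the remaining factors of the two separate averages. Each factor is the trace of a product of contractions applied to a state, so $|g|\le2$.

Local observables change at a bounded rate, and $\operatorname{tr}\mathcal S^a\mathcal S^{a'}\rho_0=\delta_{aa'}$. On empty histories, therefore, $g=G+O(u_p+v_q)$. Defining the matrix $(F_p)_{\alpha a}=f_p^\alpha(\varnothing,a)$, we conclude that

$$
\iint f_p\,g\,f_q=F_pGF_q^T+O\big((u_p+v_q)\|f_p\|\|f_q\|\big). \tag{A5}
$$

These identities are first derived on a finite chain symmetric about $d/2$. Only $f_1$ and $g$ depend directly on its length. They are uniformly bounded and converge with the infinite-volume dynamics [25], so Eq. (A4) holds in that limit.

### 3. Regularity

Write $T(u)=T(u,u)$. Its insertions have an order independent of $u$, so it is an entire operator-valued function of $u$. The function $T(0)f$ depends only on the row vector $f(\varnothing)$, and Eq. (A1) gives

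$$
[T(0)f](\varnothing)=f(\varnothing)M. \tag{A6}
$$

Next we show that

$$
\|T(u,u-\delta)-T(u)\|\le c\,\delta . \tag{A7}
$$

Passing from one operator to the other moves $|\gamma'|+1$ insertions by at most $\delta$ each. If no reordering occurs, the trace changes by at most $2\|\mathcal L\|(|\gamma'|+1)\delta$. Reordering requires some $\xi_i$ to lie in one of $|\gamma'|+1$ intervals, each of length at most $\delta/u$. The integral of $2^{|\gamma|}$ over those histories is at most $36e^{12u}(|\gamma'|+1)\delta$. The weight $2^{-|\gamma'|}$ absorbs the factor $|\gamma'|+1$, which proves Eq. (A7).

Moving a single $\xi_j'$ shows in the same way that every function in the range of $T(u)$ is Lipschitz in the event times. For such a function $f$, and fixed $u>0$ and $\gamma'$, the quotient

$$
\delta^{-1}[T(u,u-\delta)-T(u)]f \tag{A8}
$$

has a limit as $\delta\downarrow0$. Indeed, the intervals are disjoint for small $\delta$. Histories with no event in them have a differentiable trace, and those with two or more have measure $O(\delta^2)$. Histories with exactly one contribute the interval length, which is proportional to $\delta$, times a mean value that converges by continuity. By Eq. (A7) and dominated convergence, the limit also exists in $L^2(m_u)$.

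We need two facts about $f_1=f_1(t,u_1)$. First,

$$
f_1(t,u_1)=f_1(t,t)+O(t-u_1),\qquad f_1(0,0)=T(0)f_0 . \tag{A9}
$$

Differentiating with respect to an insertion time replaces that insertion by its commutator with the generator. This commutator is bounded, since only terms touching site 0 contribute. The norm on $\mathcal B$ absorbs the number of insertions.

Second, $f_1(t,t)$ is entire in $t$. Expand the bonds to the left of site 0, and rescale all times by $t$. Because $\operatorname{tr}\mathcal K^a\rho=0$, the last event on each site other than 0 must be an $\mathcal S$. In a nonzero term, the $\mathcal K$ in the last event of a bond must therefore act on site 0, or be followed by an event of the adjacent bond. Following these events must lead to site 0.

The nonempty bonds are consequently the first $n$ to the left of site 0, and their last events are time ordered. For complex $t$, such terms sum to at most $(3|t|)^ne^{c(n+1)|t|}/n!$, uniformly in $\gamma$. The series thus converges locally uniformly in $\mathcal B$.

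### 4. Other lattices

As $t\to0$, Eqs. (A4)–(A6) give $C_d=(2t)^dK_d/d!+O(t^{d+1})$, for any $\kappa$ and also for the chain consisting only of sites $0,\dots,d$.

On a general graph, the coefficient of $t^n$ in $C_{ij}$ is a polynomial of degree at most $n$ in the weights. It vanishes whenever the nonzero weights fail to connect $i$ to $j$, so every monomial contains a connecting path. The coefficients with $n<d$ therefore vanish, and for $n=d$ each monomial is a shortest path. Setting all other weights to zero identifies its coefficient with that of the chain. This proves Eq. (11).

## Appendix B: Spectrum of the transfer operator

The operator $T(u)$ has a bounded kernel and $m_u$ is finite. It is therefore Hilbert–Schmidt on $L^2(m_u)$, and it maps $L^2(m_u)$ boundedly into $\mathcal B$. The natural map from $\mathcal B$ to $L^2(m_u)$ is also bounded. Composing these two maps in either order shows that the nonzero spectra on the two spaces coincide, with algebraic multiplicities.

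Call these eigenvalues $\lambda_j(u)$. The trace of $T(u)^n$ is the cyclic integral of $n$ kernels. By Eq. (A1), this integral is exactly the Dyson expansion of Eq. (5) in all bonds of the ring. Lidskii's theorem, which equates the trace of a trace-class operator to the sum of its eigenvalues, gives

$$
Z_n(u)=\sum_j\lambda_j(u)^n,\qquad n\ge3 . \tag{B1}
$$

These sums determine the $\lambda_j$ and their multiplicities, through the poles and residues of $\sum_{n\ge3}Z_nz^n=\sum_j(\lambda_jz)^3/(1-\lambda_jz)$.

Now write $M(\boldsymbol\sigma_k)=X_kJ$, with $X_k$ antisymmetric. Entries on different sites commute, so transposing the $3\times3$ indices gives

$$
\operatorname{tr}[X_1J\cdots X_nJ]=(-1)^n\operatorname{tr}[X_nJ\cdots X_1J].
$$

The state of the ring is reflection invariant, and hence $Z_n=(-1)^nZ_n$. The spectrum is therefore invariant under $\lambda\to-\lambda$. It is also invariant under complex conjugation, since the kernel is real.

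By Eq. (A6), the nonzero spectrum of $T(0)$ consists of the simple eigenvalues $\pm\mu$. For small $u$ there is one simple eigenvalue near each of them, and the rest of the spectrum is near zero [19]. The symmetry makes the two eigenvalues opposite, so $t_*>0$.

For $u<t_*$ the leading pair $\pm\lambda(u)$ is simple, isolated, and therefore analytic. It is closed under conjugation, so $\lambda(u)^2$ is real. Being nonzero and continuous, $\lambda(u)^2$ keeps the sign of $\mu^2$. Thus $\lambda(u)=\mu\eta(u)$ with $\eta>0$.

## Appendix C: Derivation of the shape and motion laws

### 1. The estimate at all distances

Let $P_\pm(u)$ be the spectral projections of the leading pair, and let $P_0(u)=1-P_+(u)-P_-(u)$. Projections without an argument are taken at $u=0$. Kato's transport [19], defined by

$$
R'(u)=\sum_jP_j'(u)P_j(u)R(u),\qquad R(0)=1,
$$

is analytic and invertible, and satisfies $R(u)P_j=P_j(u)R(u)$. Hence

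$$
W(u)\equiv\frac{R(u)^{-1}T(u)R(u)}{\mu\eta(u)}=\Lambda+N(u),\qquad\Lambda=P_+-P_- ,
$$

where $N=P_0NP_0$ has spectral radius below 1.

By compactness there is an $n_0$ with $\|N(u)^{n_0}\|\le1/2$ on $[0,t_1]$. A product of $n_0$ factors $N(u_k)$ whose times span an interval of length $s$ then has norm at most $1/2+cs\le e^{2cs}/2$. The times are monotone, so the spans of successive blocks sum to at most $t_1$. It follows that

$$
\|N(u_l)\cdots N(u_k)\|\le c\,\vartheta^{\,l-k+1} \tag{C1}
$$

for some $\vartheta<1$. In particular, products of consecutive $W(u_k)$ are uniformly bounded.

Set $\delta_k=u_k-u_{k+1}$ and

$$
y_k=\frac{R(u_k)^{-1}f_k}{\mu^{k-1}\eta(u_1)\cdots\eta(u_{k-1})}.
$$

Equation (A7) gives

$$
y_{k+1}=[W(u_k)+E_k]\,y_k,\qquad\|E_k\|\le c\,\delta_k . \tag{C2}
$$

The essential point is that $\sum_k\delta_k\le t$, however many factors there are. Expanding the product in the $E_k$ shows that it is bounded, and that dropping them changes it by $O(e^{ct}-1)=O(t)$.

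Replacing every $N(u_k)$ by $N(0)$ costs a further $O(tp\vartheta^p)=O(t)$, by telescoping and Eq. (C1). Together with Eqs. (A6) and (A9), this yields

$$
\begin{aligned}
F_p&=\eta(u_1)\cdots\eta(u_p)\,\big[M^p+O(t|\mu|^p)\big],\\
\|f_p\|&\le c\,\eta(u_1)\cdots\eta(u_p)\,|\mu|^p .
\end{aligned} \tag{C3}
$$

Insert these into Eqs. (A4) and (A5). The ordered integral of $\eta(u_1)\cdots\eta(u_p)$ is $\tau^p/p!$, so

$$
C_d=\sum_{p+q=d}\frac{\tau^d}{p!\,q!}\big[M^pG(M^T)^q+O(t|\mu|^d)\big].
$$

This is Eq. (7).

### 2. The limit of large distance

Fix $0<t<t_*$. After division by $\tau^p/p!$, the weight $\prod_k\eta(u_k)$ is the distribution of $p$ independent points of density $\eta/\tau$, arranged in decreasing order. Let $\delta_{\max}$ be their largest gap, including $t-u_1$ and $u_p$. It tends to zero in probability as $p\to\infty$.

Equations (C1) and (C2) imply $\|P_0y_k\|\le c(\vartheta^k+\delta_{\max})$. Put $P=P_++P_-$ and $x_k=\Lambda^{k-1}Py_k$. Then

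$$
x_{k+1}=x_k+\Lambda^k(PE_kP)\Lambda^{k-1}x_k+O\big(\delta_k(\vartheta^k+\delta_{\max})\big). \tag{C4}
$$

The last terms have total effect $O(\delta_{\max})$.

Write $PE_kP=\delta_k\,e(u_k,\delta_k)$, where $e$ is bounded and does not depend on $t$. For each $u>0$, $e(u,\delta)$ has a limit $B(u)$ as $\delta\downarrow0$. This follows from the differentiability of $R$ and from Eq. (A8), because the eigenfunctions lie in the range of $T(u)$ and $P_\pm(u)$ is bounded from $L^2(m_u)$ to $\mathcal B$.

The expected density of consecutive points at $(u,u-\delta)$ is at most $cp^2e^{-p\delta/c}$. For any step function $\tilde B$, the substitution $\delta=s/p$ and dominated convergence give

$$
\limsup_{p\to\infty}\;\mathbb E\sum_k\delta_k\|e(u_k,\delta_k)-\tilde B(u_k)\|\le c\int_0^t\|B-\tilde B\|\,du .
$$

We may therefore replace $e$ in Eq. (C4) by a step function, at an arbitrarily small cost in mean. For a constant $\tilde B$,

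$$
\Lambda^k\tilde B\Lambda^{k-1}=P_+\tilde BP_+-P_-\tilde BP_-+(-1)^k\big(P_-\tilde BP_+-P_+\tilde BP_-\big).
$$

The alternating part averages out. The gaps $\tau(u_k)-\tau(u_{k+1})$ are proportional to independent exponential variables divided by their sum. By the law of large numbers, their alternating partial sums tend to zero in probability, uniformly in the endpoints. Each $\delta_k$ equals the corresponding gap divided by $\eta(u_k)$, up to $O(\delta_k^2)$. Summation by parts gives the same conclusion for $\sum_k(-1)^k\delta_k$.

Divide $[0,t]$ into intervals on which $\tilde B$ is constant. Over an interval of length $\ell$, the product in Eq. (C4) is

$$
P+\ell\,(P_+\tilde BP_+-P_-\tilde BP_-)+O(\ell^2)+o(1).
$$

Let $p\to\infty$, refine the intervals, and let $\tilde B\to B$ in $L^1$. Using Eq. (A9), we find that in probability

$$
x_p\to(a_+P_++a_-P_-)R(t)^{-1}f_1(t,t),\qquad a_\pm=\exp\Big[\pm\!\int_0^t\operatorname{tr}(P_\pm B)\,du\Big].
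$$

Let $\Pi_\pm$ be the spectral projections of $M$ for $\pm\mu$. Equation (A6) implies $(P_\pm f)(\varnothing)=f(\varnothing)\Pi_\pm$. Define

$$
Y_{\alpha a}(t)=[R(t)^{-1}f_1^\alpha(t,t)](\varnothing,a),\qquad
\Phi(t)=\mu^{-1}Y(t)\,(a_+\Pi_+-a_-\Pi_-). \tag{C5}
$$

Since $u_p\to0$, we have shown that

$$
\frac{F_p}{\mu^p\,\eta(u_1)\cdots\eta(u_p)}-\Phi(t)\,(M/\mu)^p\to0 \tag{C6}
$$

in probability. By Eq. (C3) the convergence also holds in mean. Taking $p$ even shows that $\Phi$ is real.

In Eq. (A4), terms with bounded $p$ or bounded $q$ have vanishing binomial weight as $d\to\infty$. In the remaining terms Eq. (C6) applies on both sides, and the normalized remainder in Eq. (A5) tends to zero in mean. This proves Eq. (8).

Finally, the range of $\Pi_++\Pi_-$ is the plane perpendicular to $\mathbf b$. Since $Y(0)=M$, we have $\Phi(0)=\Pi_++\Pi_-$, which is the identity on that plane. The $a_\pm$ are continuous and never vanish, so $\Phi(t)$ has rank two on the complexified plane exactly when $Y(t)$ does. Some $2\times2$ minor of this restriction of $Y$ is nonzero at $t=0$. It is analytic on $[0,t_*)$, so its zeros are isolated.

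## Appendix D: Ising couplings

For Ising couplings only the terms with $a=z$ are nonzero, and we discard the others. The maps $\mathcal K=\mathcal K^z$ and $\mathcal S=\mathcal S^z$ commute. If the on-site evolution during $[u',u]$ is omitted from Eq. (A3), the map $\mathcal K$ can be moved to the end, and the trace vanishes. The trace therefore has modulus at most $\|\mathcal L\|(u-u')$.

For empty $\gamma$ it equals $(u-u')[\chi(\gamma')+O(t)]$. Here $\chi(\gamma')=\operatorname{tr}[\sigma^z\mathcal L\mathcal K\rho']$, and $\rho'$ results from applying the left factors of $\gamma'$ to $\rho_0$. Since $\chi(\varnothing)=\nu$,

$$
T(u,u')=\nu\,(u-u')\,[\Pi+O(t)],\qquad \Pi f=f(\varnothing)\,\phi,\quad\phi=\chi/\nu . \tag{D1}
$$

For small $t$, any $n\ge1$ real operators $A_k=\Pi+O(t)$ satisfy

$$
A_n\cdots A_1=s\,[\Pi+O(t)],\qquad e^{-cnt}\le s\le e^{cnt}, \tag{D2}
$$

uniformly in $n$. To prove this, set $\phi_0=\phi$, $s_k=(A_k\phi_{k-1})(\varnothing)$, and $\phi_k=A_k\phi_{k-1}/s_k$. Induction gives $s_k=1+O(t)$ and $\phi_k=\phi+O(t)$. Now write

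$$
\frac{A_k\cdots A_1f}{s_1\cdots s_k}=\beta_k\phi_k+z_k,\qquad z_k(\varnothing)=0 .
$$

Because $\Pi z_k=0$, both $\|z_{k+1}\|$ and $|\beta_{k+1}-\beta_k|$ are at most $ct\|z_k\|$. Summing the geometric series gives Eq. (D2), with $s=s_1\cdots s_n$.

We also have $f_1^\alpha(\varnothing)=J_0w_\alpha+O(t)$ and $G_{zz}=1-b_z^2$. For $p,q\ge1$, the inner integral in Eq. (A4) is therefore

$$
J_0^2\nu^{d-2}\big[(1-b_z^2)\mathbf w\mathbf w^T+O(t)\big]\prod_{k<p}(u_k-u_{k+1})\prod_{l<q}(v_l-v_{l+1}),
$$

multiplied by a positive number between $e^{-cdt}$ and $e^{cdt}$. Since these weights are positive, integration preserves the $O(t)$ error. The two products integrate and sum to

$$
\sum_{p=1}^{d-1}\frac{t^{2d-2}}{(2p-1)!\,(2d-2p-1)!}=\frac{(2t)^{2d-2}}{2\,(2d-2)!}.
$$

The terms with $p=0$ or $q=0$ are at most $c|\nu|^{d-1}e^{cdt}t^{2d-1}/(2d-1)!$. Relative to the others they are $O(t\,4^{-d}e^{2cdt})$, which is $O(t)$ once $e^{2ct_0}\le4$. This proves Eq. (16).
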